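\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{\mathcal{D}_t^{\alpha}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rz}{\mathcal{R}}
\newcommand{\e}{\epsilon}
\newcommand{\g}{\gamma}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\title[Porous medium flow with measurable memory]{Porous medium flow with fractional pressure and measurable memory: H\"older regularity and loss of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

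\begin{abstract}
We consider the equation
\[
 \D u-\dv\big(u\nabla(-\Delta)^{-\sigma}u\big)=f,
\]
where $\D$ is a derivative of Caputo type with a measurable kernel. Allen, Caffarelli and Vasseur proved H\"older continuity for $0<\sigma<1/2$, for solutions built by approximation from bounded, exponentially decaying data. They expected the result to extend to $1/2\le\sigma<1$. For $\sigma<1/2$ we prove that every bounded nonnegative weak solution is H\"older continuous, with $f$ in the optimal range of spaces $L^p_tL^q_x$ and with estimates uniform as $\sigma\to0$. For every $\sigma>1/2$ we show that the extension is false. In dimension $n\ge2$ a positive classical solution can become discontinuous in finite time, and in dimension one it can lose every H\"older modulus. The value $\sigma=1/2$ remains open.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the continuity of a density $u\ge0$ that is driven by a nonlocal pressure and remembers its past. Without memory the model is
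\[
 \partial_tu=\dv\big(u\nabla(-\Delta)^{-\sigma}u\big),\qquad 0<\sigma<1.
\]
Caffarelli and V\'azquez constructed weak solutions in \cite{cv11}. H\"older continuity was proved in \cite{csv13} for $\sigma\ne1/2$ and in \cite{cv15} for $\sigma=1/2$, and nonlinear pressure laws were treated in \cite{itv}. For linear equations with a fractional time derivative, the De Giorgi--Nash theorem is due to Zacher \cite{z13} and, with nonlocal diffusion, to Allen, Caffarelli and Vasseur \cite{acv16}.

The two effects were combined in \cite{acv17}, whose equation is
\begin{equation}\label{e:e}
 \D u-\dv\big(u\nabla(-\Delta)^{-\sigma}u\big)=f\quad\text{in }(0,T)\times\R^n,
 \qquad u=u_0\quad\text{for }t\le0 .
\end{equation}
Here $0<\alpha<1$ and
\[
 \D u(t,x)=\int_0^\infty[u(t,x)-u(t-h,x)]\,K(t,h,x)\,dh .
\]
We call a Borel kernel $K$ \emph{admissible} if
\begin{gather}
 \Lambda^{-1}h^{-1-\alpha}\le K(t,h,x)\le\Lambda h^{-1-\alpha},\label{e:kb}\\
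 K(t+h,h,x)=K(t,h,x).\label{e:kp}
\end{gather}
These are the hypotheses of \cite{acv17}, written in terms of the time lag $h$. A constant multiple of $h^{-1-\alpha}$ gives the Caputo derivative.

The main theorem of \cite{acv17} assumes $0<\sigma<1/2$ (and $\sigma<1/4$ if $n=1$), $0\le u_0,f\le Ae^{-|x|}$ and $u_0\in C^2$. It states that the solutions produced by a particular approximation are H\"older continuous on $[0,T]\times\R^n$. Its authors proposed four improvements: weaker assumptions on $u_0$, unbounded $f$, uniformity as $\sigma\to0$, and the range $1/2\le\sigma<1$. Later papers on the model with the Caputo derivative treat existence and decay \cite{dn}, a related system \cite{dgxzz}, and numerical schemes \cite{pw}. The H\"older estimate of \cite{dna} concerns the different diffusion $(-\Delta)^s(u^m)$. We carry out the first three improvements, and we show that the fourth is impossible for $\sigma>1/2$.

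\subsection{The Drift and the Past}
Put $\nu=2-2\sigma$, $\Rz=\nabla(-\Delta)^{-\sigma}$ and $L=(-\Delta)^{\nu/2}$. Then
\begin{equation}\label{e:nondiv}
 \dv(u\Rz u)=\Rz u\cdot\nabla u-u\,Lu .
\end{equation}
For $\sigma<1/2$ the diffusion has higher order than the drift. For $\sigma>1/2$ the drift dominates at small scales. In \cite{csv13} this is overcome by moving with the flow. When the memory depends on $x$, however, one and the same velocity displaces neighboring points by different amounts, and so it acts as a shear. Our counterexample applies such shears in two alternating directions, and each shear turns a thin transition layer into a much thinner one.

Loss of continuity under a prescribed supercritical drift was found by Silvestre, Vicol and Zlato\v s \cite{svz}. Here the drift is generated by the solution and is bounded in the critical space $C^{1-\nu}_x$. The singularity comes from its interaction with the memory.

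\subsection{Overview of the Main Results}
Weak solutions are defined in Section \ref{s:caputo}. They include the solutions constructed in \cite{acv17}.

\begin{theorem}\label{t:holder}
Let $n\ge1$ and $0<\sigma\le\sigma_0<1/2$. Let $p,q\in(1,\infty]$ satisfy
\begin{equation}\label{e:pq}
 \frac1{\alpha p}+\frac{n}{(2-2\sigma_0)q}<1 .
\end{equation}
Let $K$ be admissible, let $f\in L^p(0,T;L^q(\R^n))$, and let $u$ be any weak solution of \eqref{e:e} with $0\le u\le M$ on $(-\infty,T)\times\R^n$.
\begin{enumerate}
\item[(i)] For every $t_1>0$ we have $u\in C^\beta([t_1,T]\times\R^n)$. The exponent $\beta>0$ depends only on $n,\alpha,\Lambda,\sigma_0,p,q$. The norm is bounded in terms of these numbers, $M$, $\|f\|_{L^pL^q}$ and $t_1$.
\item[(ii)] If $u_0\in C^{\g_0}(\R^n)$ for some $\g_0\in(0,1]$, the same holds with $t_1=0$. The exponent then also depends on $\g_0$, and the norm on $\g_0$ and $\|u_0\|_{C^{\g_0}}$.
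\end{enumerate}
\end{theorem}

No sign or pointwise decay is required of the source $f$, and $u_0$ need not decay. The constants do not depend on $\sigma\in(0,\sigma_0]$. Condition \eqref{e:pq} with $\sigma_0=\sigma$ is optimal; see Remark \ref{r:sharp}. It is the analogue of Zacher's condition in \cite{z13}.

The second theorem shows that the bound $1/2$ cannot be raised, even for the data considered in \cite{acv17}. We say that $u$ has \emph{finite energy} if
\[
 u\in L^2(0,T;H^{\nu/2}(\R^n))\cap H^{\alpha/2}(0,T;L^2(\R^n)).
\]

\begin{theorem}\label{t:counter}
Let $n\ge1$, $0<\alpha<1$ and $1/2<\sigma<1$. There are an admissible kernel with $\Lambda=\Lambda(\alpha,\sigma)$, a time $T>0$, and data
\[
 0\le u_0,f\le Ae^{-|x|},
\]
with $u_0$ smooth, all derivatives of $u_0$ bounded, and $f=0$ for $t$ near $T$, for which the following holds. Problem \eqref{e:e} has a bounded positive solution $u\in C^\infty((0,T)\times\R^n)$ of finite energy that satisfies the equation at every point, and:
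\begin{enumerate}
\item[(i)] If $n\ge2$, then $u$ has no limit at $(T,0)$. Moreover, $u$ is the only bounded nonnegative weak solution of finite energy with these data.
\item[(ii)] If $n=1$, then $u$ is not H\"older continuous of any order near $(T,0)$.
\end{enumerate}
\end{theorem}

Thus for $n\ge2$ there is no a priori modulus of continuity at all. By the uniqueness statement, a different way of constructing finite energy solutions cannot avoid the singularity.

The proof of Theorem \ref{t:holder} follows De Giorgi's method, in the form given to it in \cite{csv13,acv17}. It uses the nonlocal term that couples the two truncations of the solution, as in \cite{ccv11,acv16}. The new point is an algebraic cancellation that allows quadratic truncations in the degenerate region, where \cite{csv13} tests with a logarithm and \cite{acv17} with small powers. For Theorem \ref{t:counter} we use the classical device of writing down the solution first and fitting the coefficients to it. The work lies in respecting \eqref{e:kp}.

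\subsection{Future Directions}
We have not decided the case $\sigma=1/2$. We also do not know whether bounded solutions are continuous when $n=1$ and $\sigma>1/2$. The kernel in Theorem \ref{t:counter} depends on $x$ and has a large constant $\Lambda$, so that theorem says nothing about the Caputo derivative itself, or about kernels close to it.

\subsection{Outline}
Section \ref{s:caputo} defines weak solutions. Section \ref{s:lemmas} states the two lemmas behind Theorem \ref{t:holder}. They follow from the energy inequality of Section \ref{s:energy} and are proved in Sections \ref{s:pull} and \ref{s:osc}. Section \ref{s:reg} completes the proof of Theorem \ref{t:holder}. Sections \ref{s:memory} and \ref{s:loss} construct the counterexample. The appendix justifies our test functions and proves the uniqueness statement.

\subsection{Notation}
\begin{itemize}
\item $\Gamma_r=(-r,0)\times B_r$, and $p'$ is the conjugate exponent of $p$.
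\item $\delta v=\delta_zv=v(x+z)-v(x)$ and $\overline v=\frac12(v(x+z)+v(x))$.
\item $J(z)=c_{n,\nu}|z|^{-n-\nu}$ is the kernel of $L$.
\item $\E(v,w)=\frac12\iint\delta v\,\delta w\,J\,dz\,dx$, which equals $\int w\,Lv$ for regular functions.
\item $\nu_0=2-2\sigma_0>1$ and $\g=\frac12\min\{\alpha,\nu_0-1\}$.
\end{itemize}

\section{Caputo Derivative and Weak Solutions}\label{s:caputo}

For $\sigma<1/2$, that is $\nu>1$, we have
\begin{equation}\label{e:R}
 \Rz v(x)=\frac1\nu\int\delta_zv\;z\,J(z)\,dz,\qquad \dv\Rz v=-Lv .
\end{equation}
For $\nu<1$ and decaying $v$ the same formulas hold with $v(x+z)$ in place of $\delta_zv$. Since $c_{n,\nu}\le C(n)(2-\nu)$ (see \cite{dpv12}), for $\nu_0\le\nu<2$ and $0<\rho\le2$ we have
\begin{equation}\label{e:J}
 \int_{|z|<2}|z|^2J\le C,\qquad
 \int_{|z|\ge\rho}(1+|z|)^\g\Big(1+\frac{|z|}\rho\Big)J\le\frac C{\rho^2},
\end{equation}
with $C$ independent of $\nu$.

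Define $\A(v,\phi)=\int_0^\infty\A_h(v,\phi)\,dh$, where
\begin{equation}\label{e:A}
\begin{aligned}
 \A_h(v,\phi)&=\iint\phi(t)[v(t)-v(t-h)]K(t,h,x)\,dx\,dt\\
 &=\iint v(t)[\phi(t)-\phi(t+h)]K(t,h,x)\,dx\,dt .
\end{aligned}
\end{equation}
The two expressions agree by \eqref{e:kp}.

Let $\sigma<1/2$. A bounded function $u$ on $(-\infty,T)\times\R^n$ is a \emph{weak solution} on $(t_*,T)$ if two conditions hold. First, for some $m\in[2,3]$ with $\nu/m>\nu-1$ and for every $R$,
\begin{equation}\label{e:class}
 u\in L^m(t_*,T;W^{\nu/m,m}(B_R))\cap H^{\alpha/2}(t_*,T;L^2(B_R)).
\end{equation}
Second, for all $\phi\in C_c^\infty((t_*,T)\times\R^n)$,
\begin{equation}\label{e:weak}
 \A(u,\phi)+\iint u\,\Rz u\cdot\nabla\phi=\iint f\phi .
\end{equation}
For problem \eqref{e:e} we take $t_*=0$. The natural energy class is $m=2$. The solutions of \cite[Section 4]{acv17} satisfy \eqref{e:class} with $m$ slightly larger than $2$, and \eqref{e:weak} is a rearrangement of the formulation used there. The integral \eqref{e:R} converges in $L^m_{\rm loc}$ because $\nu/m>\nu-1$. For $\sigma>1/2$ and $n\ge2$, a weak solution of finite energy is a function of finite energy that satisfies \eqref{e:weak}.

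\begin{lemma}\label{l:form}
For $v,\phi\in H^{\alpha/2}(\R;L^2(\R^n))$,
\[
 \int_0^\infty|\A_h(v,\phi)|\,dh\le C\|v\|_{H^{\alpha/2}L^2}\|\phi\|_{H^{\alpha/2}L^2}.
\]
\end{lemma}

\begin{proof}
Let $v=\sum_{i\ge0}v_i$ and $\phi=\sum_{j\ge0}\phi_j$ be Littlewood--Paley decompositions in time. The two expressions in \eqref{e:A} give
\[
 |\A_h(v_i,\phi_j)|\le Ch^{-1-\alpha}\min\{1,2^ih,2^jh\}\|v_i\|_2\|\phi_j\|_2 .
\]
The integral in $h$ is at most $C2^{-\alpha|i-j|/2}\,2^{\alpha i/2}\|v_i\|_2\,2^{\alpha j/2}\|\phi_j\|_2$. Sum over $i,j$ by Schur's test.
\end{proof}

Since $\alpha/2<1/2$, indicators of intervals are multipliers on $H^{\alpha/2}(\R)$, and smooth functions vanishing near a given time are dense. In particular, if $u$ is a weak solution, then $\A(u,\cdot)$ is continuous in the $H^{\alpha/2}L^2$ norm on functions supported in a fixed compact subset of $(t_*,T)\times\R^n$.

\section{Continuity: Method and Lemmas}\label{s:lemmas}

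In Sections \ref{s:lemmas}--\ref{s:reg} we assume $\sigma\le\sigma_0$. To reach the initial time we shall need right hand sides with two parts. Fix two pairs $(p_i,q_i)$, $i=1,2$, that satisfy \eqref{e:pq}, and set
\[
 \|g\|_*=\inf_{g=g_1+g_2}\ \sum_{i=1,2}\|g_i\|_{L^{p_i}_tL^{q_i}_x(\Gamma_4)} .
\]
Constants may depend on $n,\alpha,\Lambda,\sigma_0$ and these pairs.

Rescaling and subtracting a constant leads to the equation
\begin{equation}\label{e:norm}
 \D v-\dv(D(v)\Rz v)=g,\qquad D(v)=d+d'v,\quad d\in[0,1],\quad d'=1-d .
\end{equation}
Its weak solutions are defined as above. We call a weak solution on $(-4,0)$ \emph{$\e$-normalized} if $D(v)\ge0$ on $(-\infty,0)\times\R^n$ and
\[
 0\le v\le1\ \text{ in }\Gamma_4,\qquad
 \dist(v,[0,1])\le\e(|t|+|x|)^\g,\qquad \|g\|_*\le\e .
\]
Note that $r\le D(r)\le1$ for $r\in[0,1]$. The first lemma passes from measure information to pointwise information.

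\begin{lemma}\label{l:pull}
For each $r\in(0,1]$ there is $\kappa(r)>0$ with the following property. Let $v$ be $\e$-normalized and let $0<\e\le\lambda\le1/2$.
\begin{enumerate}
\item[(i)] If $|\{v<1/2\}\cap\Gamma_{2r}|\le\kappa(r)$, then $v\ge1/4$ in $\Gamma_r$.
\item[(ii)] If $|\{v>1-\lambda\}\cap\Gamma_{2r}|\le\kappa(r)$, then $v\le1-\lambda/2$ in $\Gamma_r$.
\end{enumerate}
\end{lemma}

The second lemma applies when the hypothesis of (i) fails.

\begin{lemma}\label{l:osc}
For each $\kappa_0>0$ there are $r\in(0,1]$ and $\lambda\in(0,1/8]$ with the following property. If $v$ is $\lambda$-normalized and $|\{v<1/2\}\cap\Gamma_2|>\kappa_0$, then $v\le1-\lambda/2$ in $\Gamma_r$.
\end{lemma}

\section{The Energy Inequality}\label{s:energy}

Fix a level $k\in[1/4,1)$ and a sign $\pm$. Put
\[
 w=(\pm(v-k))_+,\qquad w^*=(\mp(v-k))_+,
\]
\[
 G=\int_0^wD(k\pm r)\,dr=D(k)w\pm\frac{d'}2w^2 .
\]
Then $\pm\delta v=\delta w-\delta w^*$, and $G$ is a nondecreasing function of $w$ on the range of $w$. The next lemma, proved in the appendix, says that $\pm\eta w$ may be used as a test function.

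\begin{lemma}\label{l:renorm}
Let $v$ be $\e$-normalized and let $0\le\eta\in C_c^\infty((-4,0)\times\R^n)$. Then
\[
 \pm\A(v,\eta w)+\int\mathcal S\,dt\le\iint|g|\,\eta w ,
\]
where
\[
 \mathcal S=\iint(\delta w-\delta w^*)\Big[\frac12\delta(\eta G)\pm\frac{d'}{2\nu}w(x)^2\,z\cdot\nabla\eta(x)\Big]J\,dz\,dx .
\]
The integrand is the sum of a nonnegative function and an integrable one.
\end{lemma}

Let $\mathcal H=H^{\alpha/2}(\R;L^2(\R^n))\cap L^2(\R;H^{\nu_0/2}(\R^n))$.

\begin{lemma}\label{l:energy}
Let $v$ be $\e$-normalized and let $\e\le\lambda\le1$. Assume $\lambda\ge1-k$ for the upper sign and $\lambda\ge k$ for the lower sign. Let $0<r<R\le3$, and put $\rho=(R-r)/2$ and $A=\{w>0\}\cap\Gamma_R$. There is $W\in\mathcal H$, equal to $\min\{w,1/8\}$ in $\Gamma_r$, such that
\[
 \|W\|_{\mathcal H}^2+\int_{B_r}\iint_{-r<t'<t<0}w(t,x)\,w^*(t',x)
 \le\frac{C\lambda^2}{\rho^2}|A|+C\lambda\int_A|g| .
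\]
\end{lemma}

\begin{proof}
In $\Gamma_4$ we have $w\le\lambda$, $w^*\le1$ and $w/8\le G\le w$. The lower bound on $G$ follows from $D(r)\ge r$ and $k\ge1/4$. For $(t,x)\in\Gamma_4$ and $h\ge0$ we also have
\begin{equation}\label{e:tail}
 \lambda^{-1}w(t-h,x+z)+|v(t-h,x+z)|\le C(1+h+|z|)^\g .
\end{equation}

Choose $\zeta\in C_c^\infty(B_{r+\rho})$ equal to $1$ on $B_r$. Choose a smooth nondecreasing $\xi(t)$ that vanishes for $t\le-r-\rho$ and equals $1$ for $t\ge-r$. Both take values in $[0,1]$, and their derivatives of order $i\le2$ are bounded by $C\rho^{-i}$. We apply Lemma \ref{l:renorm} with $\eta=\chi(t)\xi(t)^2\zeta(x)^2$, where $\chi$ is smooth, nonincreasing, takes values in $[0,1]$, and vanishes near $t=0$.

\textbf{First Step: The energy in time.}
We have
\[
 \pm w(t)[v(t)-v(t-h)]=w(t)[w(t)-w(t-h)]+w(t)w^*(t-h).
\]
We keep the last term, which is nonnegative. By \eqref{e:tail} and $\g<\alpha$, the lags $h\ge\rho$ in the other term contribute at least $-C\rho^{-\alpha}\lambda^2|A|$. For $h<\rho$ write
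\[
 2w(t)[w(t)-w(t-h)]=[w(t)-w(t-h)]^2+w(t)^2-w(t-h)^2 .
\]
Since $\chi$ is nonincreasing, $\eta(t)-\eta(t+h)\ge-C(h/\rho)\one_{\Gamma_R}$. So \eqref{e:A} gives $\A_h(w^2,\eta)\ge-C\rho^{-1}h^{-\alpha}\lambda^2|A|$. Altogether,
\begin{equation}\label{e:time}
\begin{aligned}
 \pm\A(v,\eta w)\ge{}&\frac12\int_0^\rho\!\!\iint\eta\,[w(t)-w(t-h)]^2K\\
 &+\int_0^\infty\!\!\iint\eta\,w(t)w^*(t-h)K-\frac{C\lambda^2}{\rho^2}|A| .
\end{aligned}
\end{equation}

\textbf{Second Step: Distant points.}
In this step and the next we fix $t$ and omit the factor $\chi\xi^2$, so that $\eta=\zeta^2$. Let $A_t$ be the time slice of $A$. The substitution $(x,z)\mapsto(x+z,-z)$ gives
\[
 \frac12\iint_{|z|\ge\rho}(\delta w-\delta w^*)\,\delta(\eta G)J
 \ge-\iint_{|z|\ge\rho}(\eta G)(x)\,w(x+z)J .
\]
By \eqref{e:tail} and \eqref{e:J}, this term and the drift term over $|z|\ge\rho$ are both at least $-C\rho^{-2}\lambda^2|A_t|$.

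\textbf{Third Step: Nearby points.}
Let $|z|<\rho$. Wherever the integrand is nonzero, both $x$ and $x+z$ lie in $B_R$. Put $X=\one_{A_t}(x)+\one_{A_t}(x+z)$. Terms bounded by $C\rho^{-2}\lambda^2|z|^2X$ will be called errors. By \eqref{e:J}, their integral against $J$ is at most $C\rho^{-2}\lambda^2|A_t|$.

We have $ww^*=0$. So, after symmetrization, the terms containing $\delta w^*$ are at least
\[
 w^*(x+z)\,w(x)\Big[\frac18\zeta(x)^2-\frac C\rho\,w(x)|z|\zeta(x)\Big].
\]
Completing the square bounds this below by an error.

In the terms containing $\delta w$, replace $z\cdot\nabla\eta(x)$ by $\delta\eta$. This costs an error. After symmetrization, what remains is
\[
 \frac12\overline\eta\,\delta w\,\delta G+\Big[\frac12D(k)\overline w\pm c_\nu d'\,\overline{w^2}\Big]\delta w\,\delta\eta,
 \qquad c_\nu=\frac14+\frac1{2\nu}\le\frac34 .
\]
Now use the identities
\[
 \overline w\,\delta w=\tfrac12\delta(w^2),\qquad
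 \overline{w^2}\,\delta w=\tfrac13\delta(w^3)+\tfrac16(\delta w)^3 .
\]
The exact differences add up to $\delta F\,\delta\eta$, where $F=\frac14D(k)w^2\pm\frac13c_\nu d'w^3$. Moving the difference from $F$ to $\eta$, we get
\[
 \Big|\iint_{|z|<\rho}\delta F\,\delta\eta\,J\Big|
 \le C\|D^2\eta\|_\infty\int_{B_R}|F|\le\frac{C\lambda^2}{\rho^2}|A_t| .
\]

The cubic remainder is controlled by the dissipation, even where $D$ vanishes. Indeed $\delta G=\overline{D(k\pm w)}\,\delta w$. The two values being averaged are nonnegative and differ by $d'|\delta w|$. Hence
\[
 d'|\delta w|^3\le2\,\delta w\,\delta G .
\]
Since $|\delta\eta|\le\overline\eta+(\delta\zeta)^2$ and $\delta w\,\delta G\le\lambda^2X$, the cubic remainder is at most $\frac14\overline\eta\,\delta w\,\delta G$ plus an error.

Finally, $D(k\pm r)\ge1/8$ for $0\le r\le1/8$. With $\hat w=\min\{w,1/8\}$, this gives $\delta w\,\delta G\ge\frac18(\delta\hat w)^2$. Restoring the factor in time, we conclude that
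\begin{equation}\label{e:space}
 \mathcal S\ge\frac{\chi\xi^2}{32}\iint_{|z|<\rho}\overline{\zeta^2}\,(\delta\hat w)^2J-\frac{C\lambda^2}{\rho^2}|A_t| .
\end{equation}

\textbf{Fourth Step: Conclusion.}
Insert \eqref{e:time} and \eqref{e:space} in Lemma \ref{l:renorm}, and let $\chi$ increase to $\one_{\{t<0\}}$. Set $W=\xi\zeta\hat w$ for $t<0$ and extend it evenly in $t$. Then $\|W\|_2^2\le\lambda^2|A|$.

This bounds, by $C\rho^{-2}\lambda^2|A|$, the parts of the time and space seminorms of $W$ with $h\ge\rho$ or $|z|\ge\rho$. For smaller increments, differences of the cutoffs give the same bound, and differences of $\hat w$ are controlled by \eqref{e:time} and \eqref{e:space}. The even reflection changes the time seminorm by at most a fixed factor. Plancherel's theorem gives $\|W\|_{H^{\nu_0/2}}^2\le C(\|W\|_2^2+\E(W,W))$ at each time, uniformly in $\nu$. Since $K\ge c$ for $h\le3$, the lemma follows.
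\end{proof}

\section{Pull-up and Pull-down}\label{s:pull}

\begin{proof}[Proof of Lemma \ref{l:pull}]
Let $(p,q)$ be one of our two pairs. By \eqref{e:pq} we can choose $\vartheta$ with $\frac1{\alpha p}<\vartheta<1-\frac n{\nu_0q}$. Young's inequality on the Fourier side, followed by the Sobolev embeddings in $t$ and in $x$, gives
\begin{equation}\label{e:emb}
 \mathcal H\subset H^{\vartheta\alpha/2}\big(\R;H^{(1-\vartheta)\nu_0/2}(\R^n)\big)\subset L^{2\theta p'}_tL^{2\theta q'}_x
\end{equation}
for some $\theta>1$. We take the same $\theta$ for both pairs.

In case (i) use the lower sign, $\lambda=1/2$ and $k_j=\frac14+2^{-j-2}$. In case (ii) use the upper sign and $k_j=1-\frac\lambda2-\lambda2^{-j-1}$. In both cases $|k_{j+1}-k_j|=\lambda2^{-j-2}\le1/8$. Put
\[
 r_j=r(1+2^{-j}),\qquad A_j=\{\pm(v-k_j)>0\}\cap\Gamma_{r_j},\qquad
 Y_j=\sum_{i=1,2}\|\one_{A_j}\|_{L^{p_i'}_tL^{q_i'}_x}.
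\]
Then $|A_j|\le CY_j$ and $\int_{A_j}|g|\le\lambda Y_j$.

Lemma \ref{l:energy}, at level $k_j$ with radii $r_{j+1}<r_j$, gives a function $W_j$ with $\|W_j\|_{\mathcal H}^2\le C_r4^j\lambda^2Y_j$. On $A_{j+1}$ we have $W_j\ge\lambda2^{-j-2}$. So \eqref{e:emb} yields
\[
 Y_{j+1}\le\big(C_r16^jY_j\big)^\theta ,
\]
with $C_r$ independent of $\lambda$. Hence $Y_j\to0$ if $Y_0$ is small in terms of $r$. The exponents $p_i',q_i'$ are finite, so $Y_0$ is small when $|A_0|$ is small.
\end{proof}

\section{Decrease in Oscillation}\label{s:osc}

\begin{proof}[Proof of Lemma \ref{l:osc}]
Here constants may depend on $\kappa_0$. Choose $r\le1/2$ with $2r|B_2|\le\kappa_0/2$. By Fubini's theorem there are $c_0>0$ and $E\subset B_2$, with $|E|\ge c_0$, such that
\[
 |\{t\in(-2,-2r):v(t,x)<1/2\}|\ge c_0\qquad\text{for }x\in E .
\]
Let $v$ be $\e$-normalized and let $\e\le\ell\le1/8$.

\textbf{First Step: Using the past.}
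Apply Lemma \ref{l:energy} with the upper sign, level $1-2\ell$ and radii $2<3$. We have $w^*\ge1/4$ where $v<1/2$, and $w\ge\ell$ where $v\ge1-\ell$. The term containing $ww^*$ therefore gives
\begin{equation}\label{e:past}
 |\{v\ge1-\ell\}\cap((-2r,0)\times E)|\le C\ell .
\end{equation}
The same lemma at level $1-\ell$ shows that $U=(v-1+\ell)_+/\ell$ satisfies
\begin{equation}\label{e:U}
 \int_{-2}^0\|U(t)\|^2_{H^{\nu_0/2}(B_2)}\,dt\le C .
\end{equation}

\textbf{Second Step: Intermediate values.}
For all $c_1,C_1>0$ there is $c_2>0$ with the following property. If $\|V\|_{H^{\nu_0/2}(B_2)}\le C_1$, and the sets $\{V\le0\}$ and $\{V\ge1/2\}$ both have measure at least $c_1$, then $|\{0<V<1/2\}|\ge c_2$. If this failed, truncation and compactness in $L^2$ would produce a nonconstant function in $H^{\nu_0/2}(B_2)$ with only two values. No such function exists, because $\nu_0/2>1/2$.

Let $\kappa=\kappa(r)$, and suppose that
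\begin{equation}\label{e:bad}
 |\{v>1-\ell/2\}\cap\Gamma_{2r}|>\kappa .
\end{equation}
Then $|\{U(t)\ge1/2\}\cap B_2|\ge\kappa/4$ on a set of times in $(-2r,0)$ of measure at least $\kappa/(2|B_2|)$. Take $C_1$ large, and take $\ell\le\ell_0$ with $\ell_0$ small. By \eqref{e:U} and \eqref{e:past}, for at least half of these times we also have $\|U(t)\|_{H^{\nu_0/2}(B_2)}\le C_1$ and $|\{U(t)=0\}\cap E|\ge c_0/2$. Consequently
\[
 |\{1-\ell<v<1-\ell/2\}\cap\Gamma_2|\ge c_3 ,
\]
with $c_3>0$ independent of $\ell$.

These sets are disjoint for $\ell=2^{-i}\ell_0$. Fix an integer $N>|\Gamma_2|/c_3$, and let $\lambda=\e=2^{-N}\ell_0$. Then \eqref{e:bad} fails for some $\ell=2^{-i}\ell_0$ with $0\le i<N$. Thus $|\{v>1-\lambda\}\cap\Gamma_{2r}|\le\kappa$, and Lemma \ref{l:pull}(ii) finishes the proof.
\end{proof}

\section{Proof of Regularity}\label{s:reg}

\begin{proof}[Proof of Theorem \ref{t:holder}]
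Take $r$ and $\lambda$ from Lemma \ref{l:osc} with $\kappa_0=\kappa(1)$. By that lemma and Lemma \ref{l:pull}(i), every $\lambda$-normalized solution satisfies
\begin{equation}\label{e:alt}
 v\ge1/4\ \text{ in }\Gamma_r\qquad\text{or}\qquad v\le1-\lambda/2\ \text{ in }\Gamma_r .
\end{equation}
Put $\varrho=r/8$ and $\e_0=\min_i\big(1-\frac1{\alpha p_i}-\frac n{\nu_0q_i}\big)$. Choose $\mu\in(0,\lambda/2]$ so small that
\begin{equation}\label{e:mu}
 (1-\mu)^2\ge\varrho^{\e_0},\qquad (1-\mu)^{-i}-1\le\lambda2^{\g i}\quad\text{for all }i\ge1 .
\end{equation}

\textbf{First Step: The iteration.}
Let $u$ be a weak solution on $(t_*,T)$ with $0\le u\le M$. We may assume $M\ge1$. Let its right hand side be $f_1+f_2$ with $f_i\in L^{p_i}L^{q_i}$. Fix $t_0\in(t_*,T]$, $x_0\in\R^n$, and $r_0\le1$ with $4r_0\le t_0-t_*$.

We construct nested intervals $[m_j,M_j]$ of length $\omega_j=M(1-\mu)^j$, starting from $[0,M]$, such that $m_j\le u\le M_j$ in
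\[
 Q_j=(t_0-4T_j,t_0)\times B_{4r_j}(x_0),\qquad r_j=r_0\varrho^j,\qquad T_j=(r_j^\nu/M_j)^{1/\alpha}.
\]
Such intervals satisfy $M_{j+1}\ge M_j/2$, so that $T_{j+1}\le2\varrho T_j$.

Suppose that they have been found up to index $j$, and set
\[
 v(t,x)=\omega_j^{-1}\big[u(t_0+T_jt,x_0+r_jx)-m_j\big].
\]
Then $v$ solves \eqref{e:norm} with $d=m_j/M_j$ and with an admissible kernel having the same $\Lambda$. The coefficient $D(v)=u/M_j$ is nonnegative.

For $1\le i\le j$, a point outside the rescaled cylinder $Q_{j-i+1}$ satisfies $|t|+|x|\ge2^i$. In the rescaled $Q_{j-i}$, and everywhere if $i=j$, we have $\dist(v,[0,1])\le(1-\mu)^{-i}-1$. Thus \eqref{e:mu} gives the required growth bound. Also $M_j\ge\omega_j\ge(1-\mu)^j$, so
\[
 \|g\|_*\le\sum_i\frac{T_j^{\alpha-1/p_i}r_j^{-n/q_i}}{\omega_j}\|f_i\|
 \le\frac{r_j^{\e_0}}{(1-\mu)^{2j}}\sum_i\|f_i\|\le r_0^{\e_0}\sum_i\|f_i\| .
\]
Here $\|f_i\|$ is the $L^{p_i}L^{q_i}$ norm on $Q_0$. For small $r_0$ the right side is at most $\lambda$. Hence $v$ is $\lambda$-normalized, and \eqref{e:alt} provides $[m_{j+1},M_{j+1}]$.

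Since $T_j\ge(r_j^2/M)^{1/\alpha}$, the essential oscillation of $u$ in $(t_0-h,t_0)\times B_h(x_0)$ is at most $Ch^\beta$, where
\[
 \beta=\frac{\alpha\log(1-\mu)}{2\log\varrho}.
\]
The point $(t_0,x_0)$ is arbitrary. Taking $t_*=0$ and $f_2=0$ proves (i).

\textbf{Second Step: The initial time.}
Let $u_0\in C^{\g_0}$ and put $e=\alpha\g_0/4$. Define $\tilde u=u$ for $t>0$. For $t<0$, let $\tilde u(t)$ be the mollification of $u_0$ at scale $\min\{|t|,1\}^{\alpha/4}$. For $-1<t<0$,
\[
 |\tilde u-u_0|\le C|t|^e,\qquad |\partial_t\tilde u|\le C|t|^{e-1},\qquad
 |\nabla\tilde u|^2+|D^2\tilde u|\le C|t|^{-\alpha/2}.
\]
Hence for these $t$ both $\D\tilde u$ and $\dv(\tilde u\Rz\tilde u)$ are bounded by $C|t|^{e-\alpha}$. For $t>0$, the change of the past alters $\D u$ by at most
\[
 C\int_t^\infty h^{e-1-\alpha}\,dh=Ct^{e-\alpha}.
\]

The function $\tilde u$ satisfies \eqref{e:class} on $(-1,T)$. By the remarks after Lemma \ref{l:form}, the equations on the two sides of $t=0$ combine into one. So $\tilde u$ is a weak solution on $(-1,T)$, with right hand side $f\one_{\{t>0\}}+f_2$ and $|f_2|\le C|t|^{e-\alpha}$. Apply the first step with $t_*=-1$, $q_2=\infty$ and $1/\alpha<p_2<1/(\alpha-e)$. This proves (ii).
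\end{proof}

\begin{remark}\label{r:sharp}
Suppose that $\frac1{\alpha p}+\frac n{\nu q}\ge1$. Take the Caputo kernel, $T=2$, and a nonzero $0\le\phi\in C_c^\infty((-1,1)\times B_1)$. For $r\le1$ the function
\[
 u_r=1+\phi\big((t-1)/r^{\nu/\alpha},\,x/r\big)
\]
solves \eqref{e:e} with $u_0=1$ and some right hand side $f_r$. By scaling,
\[
 \|f_r\|_{L^pL^q}\le Cr^{\nu(\frac1{\alpha p}+\frac n{\nu q}-1)}\le C .
\]
The family $u_r$ is bounded but not equicontinuous. So no estimate as in Theorem \ref{t:holder} holds for such $p,q$.
\end{remark}

\section{Prescribing the Memory}\label{s:memory}

From now on $\sigma>1/2$, so $0<\nu<1$. In this section we give conditions under which a function that changes only during a sparse sequence of time windows solves \eqref{e:e} for some admissible kernel.

Fix smooth functions $\varphi$ and $\varphi_0$ on $(0,\infty)$ as follows. The function $\varphi$ is supported in $(1,3/2)$, satisfies $|\varphi|\le1$, and equals $\pm1$ on intervals $I^\pm$ of length $1/10$. The function $\varphi_0$ takes values in $[0,1]$, equals $1$ on $(0,3/2]$, and vanishes on $[2,\infty)$. For $0<y<1/16$ and an integer $j_0$ put
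\[
 \tau_j=y^j,\qquad \theta_j=\tau_{j-1}^\alpha,\qquad I_j=(4\tau_{j+1},4\tau_j],\qquad T=4\tau_{j_0}.
\]
We write $\tau=T-t$ and $Z(x)=\exp(-\sqrt{1+|x|^2})$.

Let $P_j(x)$ and $H_j(x)$, $j\ge j_0$, be smooth functions, each a multiple of $Z$ outside $B_1$. Put $P_{j_0-1}=P_{j_0}$. Given a constant $C_0$, define
\begin{equation}\label{e:ansatz}
\begin{aligned}
 U&=P_{j_0}+\sum_{j\ge j_0}\big[(P_j-P_{j-1})\varphi_0(\tau/\tau_j)+H_j\varphi(\tau/\tau_j)\big],\\
 u&=\big(C_0+(t_+/T)^\alpha\big)Z+U .
\end{aligned}
\end{equation}
The function $u$ does not depend on $t$ for $t\le0$. During $I_j$, the function $U$ first moves from $P_{j-1}$ to $P_j$, and then oscillates about $P_j$ with amplitude $H_j$.

\begin{proposition}\label{p:memory}
Suppose that there are $Q\ge1$ and functions $D_j(x)$ such that, for $j>j_0$,
\begin{gather}
 Q^{-1}H_{j-1}\le H_j\le QH_{j-1},\qquad H_j\ge2^{-j-1}Z,\label{e:H1}\\
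 |P_j-P_{j-1}|+|H_j-D_j|\le\tfrac34H_{j-1},\label{e:H2}\\
 |\theta_j\dv(u\Rz u)-D_j\varphi(\tau/\tau_j)|\le\tfrac18H_{j-1}\quad\text{for }\tau\in I_j .\label{e:H3}
\end{gather}
Suppose also that
\begin{equation}\label{e:H0}
 H_{j_0}\le2^{1-j_0}Z,\qquad \theta_{j_0}|\dv(u\Rz u)|\le2^{-j_0}Z\quad\text{for }\tau\in I_{j_0}.
\end{equation}
Let $y$ be small in terms of $\alpha$ and $Q$, and let $j_0$ be large in terms of $\alpha$ and $y$. Then there is an admissible kernel, with $\Lambda=\max\{41,1/y\}$, for which $f:=\D u-\dv(u\Rz u)$ satisfies $0\le f\le CT^{-\alpha}Z$ on $(0,T)\times\R^n$ and vanishes for $t$ near $T$.
\end{proposition}

\begin{proof}
\textbf{First Step: A family of kernels.}
Let $g(\tau,x)$ be a Borel function with $|g|\le1$. For $\tau\in I_j$ with $j>j_0$ put
\[
 \mu_g(\tau,h,x)=\frac5{\theta_j\tau_{j-1}}\sum_\pm\big(1\pm g(\tau,x)\big)\one_{\{\tau+h\in\tau_{j-1}I^\pm\}} .
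\]
Put $\mu_g=0$ for all other real $\tau$. Where $\mu_g\ne0$ we have $\tau_{j-1}/2\le h\le2\tau_{j-1}$. Hence $0<\tau\le8yh<h$ and $\mu_g\le40h^{-1-\alpha}$ there. Define
\[
 K_g(t,h,x)=yh^{-1-\alpha}+\sum_{i\in\Z}\mu_g(T-t-ih,h,x).
\]
At most one term of the sum is nonzero. So $K_g$ satisfies \eqref{e:kb}, and \eqref{e:kp} holds by construction. Denote the corresponding derivative by $\mathcal D_g$. For $t<T$ only the indices $i\ge0$ contribute.

\textbf{Second Step: Computing $\mathcal D_gU$.}
Let $\tau\in I_j$. On $\tau_{j-1}I^\pm$ we have $U=P_{j-1}\pm H_{j-1}$. So for $j>j_0$, isolating the term $i=0$ gives
\begin{equation}\label{e:DU}
 \mathcal D_gU=\theta_j^{-1}(U-P_{j-1}-gH_{j-1})+E_g .
\end{equation}
Here $E_g$ collects the contributions of $yh^{-1-\alpha}$ and of the indices $i\ge1$. For $j=j_0$ we simply have $\mathcal D_gU=E_g$.

Put $N_l=H_l+|P_l-P_{l-1}|$. By \eqref{e:H1} and \eqref{e:H2}, $N_l\le(1+Q)Q^{j-l}H_j$ for $j_0\le l\le j$. If $Qy^\alpha\le1/2$, the kernel $yh^{-1-\alpha}$ contributes at most
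\[
 Cy\sum_{l=j_0}^jN_l\tau_l^{-\alpha}\le C_QyH_j\tau_j^{-\alpha}.
\]

The term with index $i\ge1$ is supported in $\tau/(i+8y)\le h<\tau/i$, an interval of length at most $8y\tau/i^2$. On $[\tau,2\tau]$ only the $j$th summand of \eqref{e:ansatz} varies. So $|U(\tau)-U(\tau+h)|\le CN_jh/\tau_j$ for these $h$. The indices $i\ge1$ therefore contribute at most
\[
 C\sum_{i\ge1}\frac{y\tau}{i^2}\,\frac{N_j}{\tau_j}\Big(\frac\tau i\Big)^{-\alpha}\le C_QyH_j\tau_j^{-\alpha}.
\]
The series converges because $\alpha<1$. Since $\theta_j\tau_j^{-\alpha}=y^{-\alpha}$, for small $y$ we obtain
\begin{equation}\label{e:E}
 \theta_j|E_g|\le C_Qy^{1-\alpha}H_j\le\frac{H_j}{32Q}.
\end{equation}

\textbf{Third Step: Choosing $g$.}
The function $t_+^\alpha$ is nondecreasing, and its Caputo derivative is a positive constant for $t>0$. Hence $F_g:=Z\,\mathcal D_g(t_+/T)^\alpha$ satisfies
\[
 cyT^{-\alpha}Z\le F_g\le CT^{-\alpha}Z\qquad\text{for }0<t<T .
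\]
We may assume $y^\alpha<1/2$. Then there is $j_1>j_0$, independent of $g$, such that $\theta_jF_g\le H_{j-1}/32$ for $j\ge j_1$.

For $\tau\in I_j$ with $j>j_0$ define
\[
 \Theta(g)=\frac{U-P_{j-1}+\theta_j\big(E_g+\one_{\{j\ge j_1\}}F_g-\dv(u\Rz u)\big)}{H_{j-1}},
\]
and put $\Theta(g)=0$ elsewhere. On $I_j$ we have
\[
 U-P_{j-1}-D_j\varphi=(P_j-P_{j-1})\varphi_0+(H_j-D_j)\varphi .
\]
So \eqref{e:H2}, \eqref{e:H3} and \eqref{e:E} give $|\Theta(g)|\le15/16$ whenever $|g|\le1$. The map $\Theta$ is affine, and its linear part is $\frac12(\Theta(g)-\Theta(-g))$. Thus $\Theta$ is a contraction of the unit ball of bounded Borel functions in the supremum norm. Let $g$ be its fixed point, and take $K=K_g$.

By \eqref{e:DU}, $f=F_g$ on $I_j$ for $j_0<j<j_1$, and $f=0$ on $I_j$ for $j\ge j_1$. On $I_{j_0}$, the bounds \eqref{e:H0} and \eqref{e:E} give $|f-F_g|\le C2^{-j_0}T^{-\alpha}Z$. This is at most $F_g$ when $j_0$ is large.
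\end{proof}

\section{Loss of Continuity}\label{s:loss}

Condition \eqref{e:H2} allows $P_j$ to change by a fraction of the amplitude of the oscillation, with arbitrary dependence on $x$. Condition \eqref{e:H3} says that the part $D_j$ of the oscillation must be supplied by the drift. We take $D_j$ proportional to the derivative of $P_j$ across the newest layer, which lets us displace that layer.

\begin{proof}[Proof of Theorem \ref{t:counter}]
\textbf{First Step: Scales.}
Fix $b>1$ with $b^3<2-\nu$. Then also $\nu b^3<1$. Group the indices $j$ into cycles, and define lengths, by
\[
 \mathcal C_k=\{j:b^{k-1}<j-1\le b^k\},\qquad d_k=y^{\alpha b^{k+1}},\qquad r_k=\sqrt{d_kd_{k-1}} .
\]
Then $d_{k+1}=d_k^{\,b}$, and
\begin{equation}\label{e:theta}
 d_{k-1}\le\theta_j\le d_{k-2}\qquad\text{for }j\in\mathcal C_k .
\end{equation}
By the choice of $b$, there is $c_0=c_0(\nu,b)>0$ such that the numbers
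\begin{equation}\label{e:small}
 \frac{d_k}{r_k}=\frac{r_k}{d_{k-1}},\qquad d_{k-2}^{1-\nu},\qquad
 \frac{d_{k-2}^{2-\nu}}{d_{k+1}},\qquad \frac{d_{k-2}}{d_{k+1}^{\,\nu}}
\end{equation}
are all at most $\varepsilon_k:=d_k^{\,c_0}$.

Let $\mathcal M_k$ be the middle third of $\mathcal C_k$. For $j\in\mathcal C_k$ put
\[
 a_j=k^{-1}Q_0^{-\dist(j,\mathcal M_k)} .
\]
The length of $\mathcal C_k$ is comparable to $b^k$. So we can fix $Q_0=Q_0(b)\ge2$ such that, for large $k$, we have $a_j\le4^{-j}$ at the first and last index of $\mathcal C_k$. Put $Q=2Q_0$. Now fix $y$ as required by Proposition \ref{p:memory}, and so small that $y^{\alpha c_0}\le1/4$. Then
\begin{equation}\label{e:negl}
 \varepsilon_k=o(2^{-j})\qquad\text{for }j\in\mathcal C_k,\quad k\to\infty .
\end{equation}

We use the cycles $k\ge k_0$, and we let $j_0$ be the first index of $\mathcal C_{k_0}$. The number $k_0$ is chosen last. Constants below do not depend on $j$, $k$ or $k_0$, and $o(1)$ refers to $k\to\infty$, uniformly in the other variables.

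Fix a smooth radial cutoff $0\le\chi\le1$, supported in $B_1$ and equal to $1$ on $B_{1/2}$. Let $\Omega_i=cx_i\chi(x)$, with $c$ chosen so that $\Rz\Omega_i(0)=e_i$. For bounded $S$ with compact support put
\[
 \widetilde S=S-\sum_i(\Rz S(0))_i\,\Omega_i ,
\]
so that $\Rz\widetilde S(0)=0$. If $S$ is supported in $B_r$, the coefficients of this correction are at most $C\|S\|_\infty r^{1-\nu}$. Note also that $\Rz S(0)=0$ for even $S$.

\textbf{Second Step: The layers for $n\ge2$.}
Let $x^{(k)}$ be $x_1$ for odd $k$ and $x_2$ for even $k$. Let $e^{(k)}$, $\partial^{(k)}$ and $\Omega^{(k)}$ be the corresponding unit vector, derivative and function $\Omega_i$. Put
\[
 \xi_k=\frac{x^{(k)}}{d_k},\qquad \chi_k=\chi(x/r_k),\qquad A_k=\frac k{2(k-1)},
\]
\[
 \Psi_k(\xi)=\artanh\big((1-k^{-2})\tanh\xi\big).
\]
Direct computation gives
\begin{equation}\label{e:Psi}
\begin{gathered}
 A_k\tanh\Psi_k=A_{k+1}\tanh,\qquad |\Psi_k|\le C\log k,\\
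 0<\Psi_k'\le1,\qquad |\Psi_k''|\le2\Psi_k' .
\end{gathered}
\end{equation}
For $0\le\lambda\le1$ define
\[
 S_{k+1}^\lambda=A_k\chi_k\big[\tanh(\xi_k+\lambda\Psi_k(\xi_{k+1}))-\tanh\xi_k\big],\qquad S_{k+1}=S_{k+1}^1 .
\]
Thus $S_{k+1}^\lambda$ is the change produced by shearing the layer $A_k\tanh\xi_k$. Define also the even function
\begin{align*}
 \psi_k^\lambda={}&(1-\chi_k)\chi_{k-1}A_{k-1}\sech^2\big(\xi_{k-1}+\Psi_{k-1}(\xi_k)\big)\Psi_{k-1}'(\xi_k)\\
 &+\chi_kA_k\sech^2\big(\xi_k+\lambda\Psi_k(\xi_{k+1})\big).
\end{align*}

We record the properties that we need. The function $S_i^\lambda$ is supported in $B_{d_{i-2}}$, and
\[
 |S_i^\lambda|\le\min\{2,|x|/d_i\},\qquad |\nabla S_i^\lambda|\le C/d_i .
\]
For each $x$, at most two indices satisfy $d_i<|x|<d_{i-2}$. Therefore $\sum_i\sup_\lambda|S_i^\lambda|\le C$. The function $\psi_k^\lambda$ is supported in $B_{d_{k-2}}$, with $0\le\psi_k^\lambda\le1$ and $|\nabla\psi_k^\lambda|\le C/d_{k+1}$. By \eqref{e:Psi} and \eqref{e:small},
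\begin{gather}
 |\partial_\lambda S_{k+1}^\lambda|+|\partial_\lambda\psi_k^\lambda|\le C(\log k)\,\psi_k^\lambda,\label{e:lam}\\
 |d_k\partial^{(k)}\psi_k^\lambda|\le4\psi_k^\lambda+C\varepsilon_k .\label{e:dpsi}
\end{gather}
Finally, we claim that
\begin{equation}\label{e:dS}
 d_k\partial^{(k)}\big(S_k+S_{k+1}^\lambda\big)=\psi_k^\lambda+O(\varepsilon_k).
\end{equation}
Derivatives of the cutoffs contribute $O(d_k/r_k)$. Up to such terms,
\begin{align*}
 d_k\partial^{(k)}S_k&=\chi_{k-1}A_{k-1}\sech^2\big(\xi_{k-1}+\Psi_{k-1}(\xi_k)\big)\Psi'_{k-1}(\xi_k),\\
 d_k\partial^{(k)}S_{k+1}^\lambda&=\chi_kA_k\big[\sech^2(\xi_k+\lambda\Psi_k(\xi_{k+1}))-\sech^2\xi_k\big].
\end{align*}
On the support of $\chi_k$ we have $\chi_{k-1}=1$ and $|\xi_{k-1}|\le\varepsilon_k$. There the first expression equals $A_k\sech^2\xi_k+O(\varepsilon_k)$, as we see by differentiating the first identity in \eqref{e:Psi}. This proves \eqref{e:dS}.

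For $j\in\mathcal C_k$, let $\lambda_j$ be $0$ up to the first index of $\mathcal M_k$, be $1$ from the last index of $\mathcal M_k$ on, and be affine in between. Its steps are at most $Cb^{-k}$. Set
\begin{equation}\label{e:data}
\begin{gathered}
 P_j=\sum_{i=k_0}^k\widetilde S_i+\widetilde S_{k+1}^{\lambda_j},\qquad
 D_j=a_j\psi_k^{\lambda_j},\qquad V_j=\frac{a_jd_k}{\theta_j},\\
 H_j=2^{-j}Z+D_j+V_j\Omega^{(k)} .
\end{gathered}
\end{equation}
By \eqref{e:theta}, $V_j\le\varepsilon_k$. The function $U$ in \eqref{e:ansatz} satisfies $|U|\le CZ$. Fix $C_0$ so large that $u>0$.

\textbf{Third Step: Conditions \eqref{e:H1} and \eqref{e:H2}.}
By \eqref{e:negl},
\[
 H_j=(1+o(1))(2^{-j}Z+D_j).
\]
Within a cycle, \eqref{e:lam} gives $\psi_k^{\lambda_j}=(1+o(1))\psi_k^{\lambda_{j-1}}$. At both ends of a cycle, $D_j=o(2^{-j})Z$. This proves \eqref{e:H1} and the first bound in \eqref{e:H0}.

We have $P_j=P_{j-1}$ unless $j-1$ and $j$ both lie in some $\mathcal M_k$. In that case $a_{j-1}=1/k$, and \eqref{e:lam} gives
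\[
 |P_j-P_{j-1}|\le Ckb^{-k}(\log k)\,D_{j-1}+C\varepsilon_kZ=o(1)H_{j-1}.
\]
Also $|H_j-D_j|\le(1+o(1))2^{-j}Z\le(\frac12+o(1))H_{j-1}$. So \eqref{e:H2} holds.

\textbf{Fourth Step: Condition \eqref{e:H3}.}
Let $\tau\in I_j$ and $j\in\mathcal C_k$, and write $\varphi=\varphi(\tau/\tau_j)$. The functions $Z$ and $D_j$ are even, and $\Rz P_l(0)=0$ for every $l$. Hence
\begin{equation}\label{e:V}
 \Rz u(t,0)=V_j\varphi\,e^{(k)} .
\end{equation}

We have $0<u\le CZ$ and $|\nabla u|\le C/d_{k+1}$. As $\nu<1$, this implies $|Lu|\le Cd_{k+1}^{-\nu}$. The kernel of $\Rz$ is smooth away from the origin and homogeneous of degree $1-n-\nu$, so
\[
 |\Rz u(t,x)-\Rz u(t,0)|\le C\min\{1,|x|^{1-\nu}\}.
\]
The multiples of $Z$ and $\Omega_i$ that occur in $u$ have gradient at most $CZ$. For the other terms we use the supports and gradient bounds from the second step. This gives
\[
 |\nabla u|\min\{1,|x|^{1-\nu}\}
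 \le CZ\Big(1+\sum_{i=k_0}^{k}\frac{d_{i-2}^{1-\nu}}{d_i}+\frac{d_{k-2}^{1-\nu}}{d_{k+1}}\Big)
 \le CZ\,\frac{d_{k-2}^{1-\nu}}{d_{k+1}} .
\]
Combining \eqref{e:nondiv}, \eqref{e:theta}, \eqref{e:small} and \eqref{e:V}, we obtain
\begin{equation}\label{e:drift}
 \theta_j\dv(u\Rz u)=\theta_jV_j\,\varphi\,\partial^{(k)}u+O(\varepsilon_k)Z .
\end{equation}

Where $\varphi\ne0$ we have $U=P_j+H_j\varphi$. The layers $S_i$ with $i<k$ contribute $O(d_k/d_{k-1})$ to $d_k\partial^{(k)}u$. So \eqref{e:dS} and \eqref{e:dpsi} give
\[
 d_k\partial^{(k)}u=(1+O(a_j))\psi_k^{\lambda_j}+O(\varepsilon_k)Z .
\]
Since $\theta_jV_j=a_jd_k$ and $a_j\le1/k$, it follows that
\[
 \theta_j\dv(u\Rz u)=D_j\varphi+O(D_j/k)+O(\varepsilon_k)Z=D_j\varphi+o(1)H_j .
\]
For large $k_0$ this proves \eqref{e:H3}. It also proves the second bound in \eqref{e:H0}, because $D_{j_0}=o(2^{-j_0})Z$.

\textbf{Fifth Step: The singularity.}
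Proposition \ref{p:memory} now provides the kernel and $f$. The initial value is $u_0=C_0Z+\widetilde S_{k_0}$.

For $\tau\in I_j$ we have $\E(u,u)=\int uLu\le C/\theta_j$, and $\sum_j\tau_j/\theta_j<\infty$. Moreover $\|U\|_{L^2_x}+\tau\|\partial_tU\|_{L^2_x}\le C$, so the squared $H^{\alpha/2}L^2$ seminorm of $U$ is at most $C\int_0^T\tau^{-\alpha}d\tau$. Thus $u$ has finite energy.

As $t\to T$ we have $H_j\to0$, and $u(t,x)$ converges for every $x$ to
\[
 u(T,x)=\sum_{i\ge k_0}S_i(x)+\text{a smooth function}.
\]
On the $x_1$-axis, $S_i=0$ for even $i$, and \eqref{e:Psi} gives $S_i=A_i\chi_{i-1}\tanh\xi_i$ for odd $i$. So for odd $k$,
\[
 u(T,d_ke_1)-u(T,0)\ge\tfrac12\tanh1-Cd_k .
\]
Therefore $u$ has no limit at $(T,0)$. Uniqueness is Proposition \ref{p:unique} below. This proves (i).

\textbf{Sixth Step: Dimension one.}
Here we switch the drift off, and create the next layer while the oscillation decays. Keep the first step, and now put $A_k=(k!)^{-2}$ and
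\[
 S_k=A_k\chi(x/d_{k-1})\tanh(x/d_k),\qquad \psi_k=A_k\chi(x/d_{k-1})\sech^2(x/d_k).
\]
The supports and gradient bounds of the second step still hold, and $\sum_i|S_i|\le C$. Moreover
\[
 d_kS_k'=\psi_k+O(\varepsilon_k),\qquad |d_k\psi_k'|\le2\psi_k+C\varepsilon_k,\qquad |S_{k+1}|\le Ck^{-2}\psi_k .
\]
Let $l_k$ be the last index of $\mathcal M_k$. For $j\in\mathcal C_k$ replace \eqref{e:data} by
\begin{gather*}
 P_j=\sum_{i=k_0}^k\widetilde S_i+\one_{\{j>l_k\}}\widetilde S_{k+1},\qquad D_j=\one_{\{j\le l_k\}}a_j\psi_k,\\
 V_j=\one_{\{j\le l_k\}}\frac{a_jd_k}{\theta_j},\qquad H_j=2^{-j}Z+a_j\psi_k+V_j\Omega_1 .
\end{gather*}

Conditions \eqref{e:H1} and \eqref{e:H0}, and the identity \eqref{e:drift}, follow as before. For $j\le l_k$ we have $P_j=P_{j-1}$, and the proofs of \eqref{e:H2} and \eqref{e:H3} are unchanged.

For $j>l_k$ we have $D_j=0$ and $V_j=0$, so \eqref{e:H3} follows from \eqref{e:drift}. For these $j$ we also have $H_j\le(\frac12+o(1))H_{j-1}$, because $Q_0\ge2$. The only change of $P_j$ in the cycle occurs at $j=l_k+1$, and there
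\[
 |P_j-P_{j-1}|\le Ck^{-1}a_{j-1}\psi_k+C\varepsilon_kZ=o(1)H_{j-1}.
\]
Hence \eqref{e:H2} holds, and Proposition \ref{p:memory} applies. The energy is finite as in the fifth step. Finally,
\[
 u(T,d_k)-u(T,0)\ge(k!)^{-2}\tanh1-Cd_k .
\]
Since $\log(1/d_k)$ grows like $b^k$, the right side exceeds $d_k^{\,\beta}$ for every $\beta>0$ once $k$ is large. This proves (ii).
\end{proof}

\section{Appendix}

In this section a subscript $\e$ denotes convolution in $x$ with an even mollifier $\rho_\e\ge0$. We use the identity of Constantin, E and Titi \cite{cet}:
\begin{equation}\label{e:cet}
 (vB)_\e-v_\e B_\e=\int\rho_\e(z)\,\delta_zv\,\delta_zB\,dz-(v_\e-v)(B_\e-B).
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:renorm}]
All norms are taken over $(-4,0)\times B_R$ for a large $R$. Put $B=\Rz v$ and $m^*=2m'$. Since $m\le3$, we have $m^*\ge m$. By \eqref{e:class} and the boundedness of $v$, as $z\to0$,
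\[
 \|\delta_zv\|_m=o(|z|^{\nu/m}),\qquad \|\delta_zv\|_{m^*}=o(|z|^{\nu/m^*}).
\]
Consequently $\|\nabla v_\e\|_{m^*}=o(\e^{\nu/m^*-1})$.

Split \eqref{e:R} with a smooth radial cutoff at $|z|\sim1$. The far part is Lipschitz in $x$. Hence, for small $z'$,
\[
 \|\delta_{z'}B\|_m\le C|z'|+C\int_{|z|<1}\min\{|z|,|z'|\}^{\nu/m}|z|^{1-n-\nu}dz\le C|z'|^{\nu/m+1-\nu}.
\]
Let $r_\e$ be the commutator \eqref{e:cet}. Then $r_\e\to0$ in $L^m$. Since $1/m+2/m^*=1$, H\"older's inequality gives
\begin{equation}\label{e:comm}
 \iint|r_\e||\nabla v_\e|=o\big(\e^{\nu/m+1-\nu+2\nu/m^*-1}\big)=o(1).
\end{equation}

Let $w^\e$ and $G^\e$ be defined from $v_\e$ as $w$ and $G$ are from $v$. The function $\phi=\pm(\eta w^\e)_\e$ is bounded, compactly supported, has bounded derivatives in $x$, and lies in $H^{\alpha/2}L^2$. By Lemma \ref{l:form} and mollification in time, it may be used as a test function. As $\e\to0$ it converges to $\pm\eta w$, boundedly in measure and weakly in $H^{\alpha/2}L^2$. So the time term and the term with $g$ converge.

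We have $(D(v)B)_\e=D(v_\e)B_\e+d'r_\e$ and
\[
 D(v_\e)\nabla(\pm\eta w^\e)=\pm\nabla(\eta G^\e)+\frac{d'}2(w^\e)^2\nabla\eta .
\]
By \eqref{e:R} and \eqref{e:comm}, the spatial term equals
\[
 \pm\int\E(v_\e,\eta G^\e)\,dt+\frac{d'}2\iint(w^\e)^2B_\e\cdot\nabla\eta+o(1).
\]
The second integral converges to the drift term in $\int\mathcal S\,dt$. In the first, write
\[
 \pm\delta v_\e\,\delta(\eta G^\e)=\pm\overline\eta\,\delta v_\e\,\delta G^\e\pm\overline{G^\e}\,\delta v_\e\,\delta\eta .
\]
The first summand is nonnegative, because $D(v_\e)\ge0$. We apply Fatou's lemma to it. The $L^1_{t,x}$ norm of the second is at most $C\min\{|z|^{1+\nu/m},1\}$, which is integrable against $J$. So it converges by dominated convergence. This proves the lemma.
\end{proof}

\begin{proposition}\label{p:unique}
Let $n\ge2$, and let $u$ be the solution constructed in Section \ref{s:loss}. Let $v\ge0$ be a bounded weak solution of finite energy with the same $K$, $u_0$ and $f$. Then $v=u$.
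\end{proposition}

\begin{proof}
The kernel of $\Rz$ lies in $L^1+L^2$, since $n\ge2$ and $\nu>0$. So $\Rz$ maps $L^2$ into $L^2+L^\infty$. The difference $w=v-u$ vanishes for $t\le0$ and solves
\[
 \D w=\dv(v\Rz w+w\Rz u),
\]
with flux in $L^2$. Fix $t_0\le T'<T$. By Lemma \ref{l:form} and density, we may test with $\one_{(0,t_0)}(w_\e)_\e$.

For any $V$ of finite energy, Plancherel's theorem gives $\|\delta_z\Rz V\|_{L^2_{t,x}}\le C|z|^{1-\nu/2}$. If $V$ is also bounded, then $\|\delta_zV\|_{L^4_{t,x}}=o(|z|^{\nu/4})$. So the two commutators \eqref{e:cet} contribute $o(1)$, exactly as in \eqref{e:comm}. At each time the remaining spatial term is
\begin{align*}
 &\int(v_\e\Rz w_\e+w_\e\Rz u_\e)\cdot\nabla w_\e\\
 &\qquad=\frac12\iint\overline{v_\e}\,(\delta w_\e)^2J+\int w_\e^2\,Lu_\e-\int w_\e\nabla u_\e\cdot\Rz w_\e .
\end{align*}
The first term on the right is nonnegative. For $t\le T'$, the function $Lu$ is bounded, and $\nabla u$ is bounded in $L^2\cap L^\infty$. So the whole expression is at least $-C\|w(t)\|_2^2$, with $C$ depending on $T'$.

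The time term converges to $\A(w,\one_{(0,t_0)}w)$. By convexity and \eqref{e:A},
\[
 \A(w,\one_{(0,t_0)}w)\ge\frac12\A(w^2,\one_{(-\infty,t_0)})\ge c\int_0^{t_0}(t_0-t)^{-\alpha}\|w(t)\|_2^2\,dt .
\]
Thus
\[
 \int_0^{t_0}\big[c(t_0-t)^{-\alpha}-C\big]\|w(t)\|_2^2\,dt\le0 .
\]
It follows that $w$ vanishes on successive time intervals of a fixed length, and hence on $(0,T')$. Since $T'<T$ is arbitrary, $v=u$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{acv16}
M. Allen, L. Caffarelli, and A. Vasseur, \emph{A parabolic problem with a fractional time derivative}, Arch. Ration. Mech. Anal. \textbf{221} (2016), 603--630.

\bibitem{acv17}
M. Allen, L. Caffarelli, and A. Vasseur, \emph{Porous medium flow with both a fractional potential pressure and fractional time derivative}, Chin. Ann. Math. Ser. B \textbf{38} (2017), 45--82; arXiv:1509.06325.

\bibitem{ccv11}
L. Caffarelli, C. H. Chan, and A. Vasseur, \emph{Regularity theory for parabolic nonlinear integral operators}, J. Amer. Math. Soc. \textbf{24} (2011), 849--869.

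\bibitem{csv13}
L. Caffarelli, F. Soria, and J. L. V\'azquez, \emph{Regularity of solutions of the fractional porous medium flow}, J. Eur. Math. Soc. \textbf{15} (2013), 1701--1746.

\bibitem{cv11}
L. Caffarelli and J. L. V\'azquez, \emph{Nonlinear porous medium flow with fractional potential pressure}, Arch. Ration. Mech. Anal. \textbf{202} (2011), 537--565.

\bibitem{cv15}
L. Caffarelli and J. L. V\'azquez, \emph{Regularity of solutions of the fractional porous medium flow with exponent $1/2$}, Algebra i Analiz \textbf{27} (2015), no. 3, 125--156.

\bibitem{cet}
P. Constantin, W. E, and E. S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. \textbf{165} (1994), 207--209.

\bibitem{dn}
N. A. Dao and V. T. A. Nguyen, \emph{Decay estimates for time-fractional porous medium flow with nonlocal pressure}, arXiv:2304.12580.

\bibitem{dgxzz}
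E. S. Daus, M. P. Gualdani, J. Xu, N. Zamponi, and X. Zhang, \emph{Non-local porous media equations with fractional time derivative}, arXiv:2010.16332.

\bibitem{dpv12}
E. Di Nezza, G. Palatucci, and E. Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. \textbf{136} (2012), 521--573.

\bibitem{dna}
J.-D. Djida, J. J. Nieto, and I. Area, \emph{Nonlocal time porous medium equation with fractional time derivative}, arXiv:1803.03413.

\bibitem{itv}
C. Imbert, R. Tarhini, and F. Vigneron, \emph{Regularity of solutions of a fractional porous medium equation}, arXiv:1910.00328.

\bibitem{pw}
{\L}. P{\l}ociniczak and H. Woszczek, \emph{Structure-preserving numerical schemes for a time-fractional porous medium equation with nonlocal pressure}, arXiv:2610.27172.

\bibitem{svz}
L. Silvestre, V. Vicol, and A. Zlato\v s, \emph{On the loss of continuity for super-critical drift-diffusion equations}, Arch. Ration. Mech. Anal. \textbf{207} (2013), 845--877.

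\bibitem{z13}
R. Zacher, \emph{A De Giorgi--Nash type theorem for time fractional diffusion equations}, Math. Ann. \textbf{356} (2013), 99--146.

\end{thebibliography}

\end{document}
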